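\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fi}{F_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Quadratic points on modular curves]{Quadratic points on modular curves of $\cD$-elliptic sheaves}
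\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $q$ we determine the modular curves of $\cD$-elliptic
sheaves which have infinitely many quadratic points over $\F_q(T)$.
We also show that, up to affine changes of the variable $T$, exactly
eleven modular curves of $\cD$-elliptic sheaves are bielliptic.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Harris and Silverman \cite{HS}, a curve of genus at
least $2$ over a number field can have infinitely many quadratic
points only if it is hyperelliptic or bielliptic. Bars \cite{Bars}
found the bielliptic curves, and the curves with infinitely many
quadratic points, among the classical modular curves $X_0(N)$. Rotger
\cite{Rotger} did the same for the Shimura curves attached to maximal
quaternion orders over $\Q$.

Over $F=\F_q(T)$ the corresponding questions for Drinfeld modular
curves were studied by Schweizer \cite{Sch1}, \cite{Sch2},
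\cite{Sch3}. The role of Shimura curves is played by the curves $X^R$
which parametrize the $\cD$-elliptic sheaves of Laumon, Rapoport and
Stuhler \cite{LRS}. Here $\cD$ is a maximal order in a quaternion
division algebra over $F$ with ramification set $R$. For odd $q$,
Papikian \cite{PapHyp} listed the hyperelliptic $X^R$. In this paper
we find, in all characteristics, the curves $X^R$ which are bielliptic
and those which have infinitely many quadratic points (Theorem
\ref{thm-main}). This is the function field counterpart of Rotger's
classification. In particular, for $q\geq 7$ no $X^R$ is bielliptic,
and there are infinitely many quadratic points exactly when the
discriminant has degree at most $3$.

\section{Notation}

Let $q$ be a power of a prime $p$, and put $A=\F_q[T]$, $F=\F_q(T)$.
For $0\neq a\in A$ we write $|a|=q^{\deg a}$. The pole of $T$ is the
place $\infty$. The other places are called finite, and we identify
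them with the monic irreducible polynomials. A place $x$ has
completion $F_x$ and residue field $\F_x$ of order $q_x$. We write
$\F_x^{(2)}$ for the quadratic extension of $\F_x$, and $\C_\infty$
for the completion of an algebraic closure of $\Fi$. A quadratic
extension of $F$ is \textit{imaginary} if it has only one place above
$\infty$.

\vspace{0.1in}

Let $R$ be a non-empty set of finite places, of even cardinality. Let
$D$ be the quaternion algebra over $F$ with ramification set $R$, and
let $\Nr$ be its reduced norm. We fix a maximal $A$-order
$\La\subset D$ and put $\G=\La^\times$. We set
$$
r=\prod_{x\in R}x,\qquad \Phi=\prod_{x\in R}(q_x-1).
$$
Note that $\Phi\geq (q-1)^{\deg r}$. The \textit{type} of $R$ is the
list of the degrees of its elements. We write $r_1\sim r_2$ if
$r_2(T)$ is a constant multiple of $r_1(aT+b)$ for some
$a\in \F_q^\times$, $b\in\F_q$. Such a substitution is an automorphism
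of $F$ fixing $\infty$, so it does not affect the questions we study.

\vspace{0.1in}

Curves are smooth, projective and geometrically irreducible, and their
automorphisms are taken over an algebraic closure. We write
$\Fix(\sigma)$ for the set of geometric fixed points of an
automorphism $\sigma$. A \textit{quadratic point} is a closed point of
degree at most $2$; its residue field may be inseparable over the
ground field.

\section{Preliminaries}

Let $X^R$ be the coarse moduli scheme over $F$ of $\cD$-elliptic
sheaves with pole $\infty$, where $\cD$ is a sheaf of maximal orders
extending $\La$. It is a curve, whose genus we denote by $g$. Over
$\Fi$ it is isomorphic to the rigid-analytic quotient
$\G\backslash\Omega$, where $\Omega=\C_\infty-\Fi$; see \cite{LRS},
\cite[Ch.~4]{BS}. Thus $X^R$ is a Mumford curve, and its Jacobian
$J^R$ has split toric reduction at $\infty$. Consequently $J^R$ is
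ordinary, and none of its non-zero geometric isogeny factors can be
defined over a finite field.

For each monic divisor $f$ of $r$ there is $\mu\in\La$ with
$\Nr(\mu)\in\F_q^\times f$. These elements form one coset of $\G$.
They normalize $\G$ and satisfy $\mu^2\in f\G$. The automorphism $w_f$
of $X^R$ which they induce is an \textit{Atkin-Lehner involution}. The
$w_f$ form a group $W\cong(\Z/2\Z)^{\#R}$ of automorphisms of $X^R$,
all defined over $F$; see \cite[\S4]{PapHyp}, \cite{PapOdd}.

\begin{thm}\label{thm-genus}
Put $\delta=1$ if all places in $R$ have odd degree, and $\delta=0$
otherwise. Then
$$
g=1+\frac{\Phi}{q^2-1}-\frac{q}{q+1}\,2^{\#R-1}\delta .
$$
At a finite place $o\notin R$ the curve $X^R$ has good reduction
$X^R_o$, and
$$
\#X^R_o(\F_o^{(2)})\geq \frac{(q_o-1)\Phi}{q^2-1}.
$$
\end{thm}
\begin{proof}
See Theorem 5.4 and Corollaries 3.2 and 4.8 of \cite{PapGenus}. The
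inequality comes from the supersingular points.
\end{proof}

In particular, $g=0$ if $\deg r=2$, and $g=q$ if $\deg r=3$.

\begin{thm}\label{thm-fixodd}
Assume that $q$ is odd.
\begin{enumerate}
\item For a monic divisor $f\neq1$ of $r$,
$$
\#\Fix(w_f)=\sum_K h_K\prod_{x\in R}\bigl(1-\chi_K(x)\bigr).
$$
The sum is over the distinct imaginary fields $K=F(\sqrt{cf})$ with
$c\in\F_q^\times$. Here $h_K=\#\Pic(A[\sqrt{cf}])$, and $\chi_K(x)$ is
$1$, $-1$ or $0$ according as $x$ is split, inert or ramified in $K$.
\item If some place in $R$ has even degree, then $\Aut(X^R)=W$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[\S4]{PapHyp}.
\end{proof}

Recall that $h_K$ is the number of $\F_q$-points on the Jacobian of
the curve $z^2=cf(T)$ if $\deg f$ is odd, and is twice that number if
$\deg f$ is even.

\begin{thm}\label{thm-CM}
Assume that $q$ is odd. Let $K\subset\C_\infty$ be an imaginary
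quadratic extension of $F$, and suppose that the integral closure
$\cO_K$ of $A$ in $K$ is a principal ideal domain. Let $z\in\Omega$ be
fixed by the non-zero elements in the image of an embedding
$\cO_K\to\La$. Then the image of $z$ on $X^R$ is $K$-rational.
\end{thm}
\begin{proof}
A point with complex multiplication by $\cO_K$ is defined over the
Hilbert class field of $\cO_K$, see \cite[\S4]{PapDS}. Here that field
is $K$.
\end{proof}

\begin{thm}\label{thm-JL}
Suppose that $w\in W$ and that $X^R/w$ has genus $1$. Let $E$ be its
Jacobian, and for $x\in R$ let $\varepsilon_x=\pm1$ be the
automorphism of $E$ induced by $w_x$. Then $E$ has conductor
$r\cdot\infty$. Its reduction at $\infty$ is split, and its reduction
at $x\in R$ is split if and only if $\varepsilon_x=1$.
\end{thm}
\begin{proof}
By \cite[\S14]{LRS}, the first $\ell$-adic cohomology group of $X^R$
is the sum of the Galois representations attached to those
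infinite-dimensional automorphic representations $\pi$ of $D^\times$
which are Steinberg at $\infty$ and have a vector fixed by
$\widehat{\La}^\times$; see also \cite{PapJL}. For $x\in R$ one has
$\pi_x=\eta_x\circ\Nr$ with $\eta_x$ unramified, and $w_x$ acts on the
summand of $\pi$ by $\eta_x(x)$. The Jacquet-Langlands transfer of
$\pi_x$ is the twist of the Steinberg representation by $\eta_x$. The
assertions now follow from local-global compatibility.
\end{proof}

\begin{thm}\label{thm-ML}
Let $K$ be a finite extension of $F$. The Zariski closure of any
subset of $J^R(K)$ is, over $\bar F$, a finite union of translates of
abelian subvarieties.
\end{thm}
\begin{proof}
The group $J^R(K)$ is finitely generated by the Lang-N\'eron theorem,
and $J^R$ has no isotrivial factor. So this is a case of the
Mordell-Lang theorem of Hrushovski \cite{Hr}.
\end{proof}

\begin{defn}
A curve of genus at least $2$ is \textit{hyperelliptic} (respectively,
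\textit{bielliptic}) if it has an involution with quotient of genus
$0$ (respectively, $1$).
\end{defn}

If a curve $X$ has two different involutions, with quotients of genera
$\gamma_1$ and $\gamma_2$, then the Castelnuovo-Severi inequality
\cite[Thm.~3.11.3]{Sti} gives
\begin{equation}\label{eq-CS}
g(X)\leq 2\gamma_1+2\gamma_2+1.
\end{equation}
For example, a hyperelliptic curve of genus at least $4$ is not
bielliptic.

\section{Main result}

\begin{thm}\label{thm-main}\hfill
\begin{enumerate}
\item $X^R$ is bielliptic if and only if, up to the relation $\sim$,
the pair $(q,r)$ occurs in the following table.
$$
\begin{array}{c|l|c}
q & r & g\\ \hline
2 & T(T^2+T+1),\quad T(T^3+T+1),\quad T(T^3+T^2+1) & 2\\
2 & T(T^4+T^3+T^2+T+1) & 6\\
2 & (T^2+T+1)(T^3+T+1) & 8\\
3 & T(T^2+1),\quad T(T^2+T-1) & 3\\
3 & T(T^3+T^2-T+1),\quad T(T^3-T^2+T+1) & 6\\
3 & T^5-T & 9\\
5 & T^4-1 & 5
\end{array}
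$$
\item $X^R$ has infinitely many quadratic points over $F$ if and only
if one of the following holds:
\begin{itemize}
\item $q$ is arbitrary and $\deg r\leq 3$;
\item $q=2$, and either $\deg r\leq5$ or $R$ has type $(1,1,2,3)$;
\item $q=3$, and either $r\sim T(T^3-T^2+T+1)$ or $r\sim T^5-T$;
\item $q=4$ and $r=T^4-T$;
\item $q=5$ and $r\sim T^4-1$.
\end{itemize}
\item $X^R$ has infinitely many quadratic points over some finite
extension of $F$ if and only if it is listed in $(2)$, or $q=3$ and
$r\sim T(T^3+T^2-T+1)$.
\end{enumerate}
\end{thm}

We reduce the problem to finitely many cases by Ogg's method
\cite{Ogg} of counting supersingular points, which was first applied
to $X^R$ in \cite{PapHyp}. As in \cite{Rotger}, we then count fixed
points of Atkin-Lehner involutions and study rational points on the
quotients. For even $q$ the fixed points have complex multiplication
by the inseparable field $F(\sqrt T)$. This is familiar for Drinfeld
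modular curves from the work of Gekeler \cite{Gek} and Schweizer
\cite{Sch1}, and Proposition \ref{prop-fixeven} below is the
quaternionic version of their description.

We begin with three results which hold for all $q$. The first is the
criterion of Harris and Silverman; see \cite{Sch3} for function
fields. We include a proof, based on the linear systems used in
\cite{AH} and \cite{KV}, which needs no rational point on the curve
and no restriction on $p$.

\begin{prop}\label{prop-HS}
Suppose that $g\geq2$ and that $X^R$ is not hyperelliptic. If $X^R$
has infinitely many quadratic points over a finite extension $K$ of
$F$, then it has an involution $\sigma$ with quotient of genus $1$.
Moreover, $\sigma$ can be chosen so that, if it is defined over $K$,
the set $(X^R/\sigma)(K)$ is infinite.
\end{prop}
\begin{proof}
Write $X=X^R$. We have $g\geq3$, the map $\Sym^2X\to\Pic^2_X$ is a
closed immersion, and $(\Sym^2X)(K)$ is infinite. By Theorem
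\ref{thm-ML}, infinitely many of these $K$-points lie on a translate
$B\subset\Sym^2X$ of an abelian subvariety of $J^R$. The differences
of points of the surface $\Sym^2X$ generate $J^R$, so
$B\neq\Sym^2X$. Hence $B$ is a curve of genus $1$. We now work over
$\bar F$ and regard the points of $B$ as divisors. A point $y\in X$
lies in only finitely many of them, since otherwise $B=y+X$ would have
genus $g$.

We claim that different members of $B$ have disjoint supports. Suppose
that $Z=x+y$ and $Z'=x+y'$ belong to $B$, with $y\neq y'$. Choose
$V\in B$ such that $y'\notin V$ and $Z+V$ is not canonical. Clifford's
theorem gives $h^0(Z+V)\leq2$. Since $B$ is a translate of a group,
there is a bijection $U\mapsto U^*$ of $B$ with $U+U^*\in|Z+V|$. For
general $U$, neither $U$ nor $U^*$ contains $x$. Thus $x$ is not a
base point of $|Z+V|$, and only one member of this system contains
$x$. Therefore $Z+V=Z'+(Z')^*$. This forces $y'\in y+V$, which is
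false.

Let $I\subset X\times B$ be the incidence divisor. It is finite and
flat of degree $2$ over $B$. No reduced component of $I$ is birational
to $B$: such a component would give a map $B\to X$, necessarily
constant, and hence a point common to all members of $B$. So $I$ is
integral. By the claim, $I\to X$ is bijective. Hence
$\bar F(X)=\bar F(I)^{p^k}$ for some $k\geq0$, and this field contains
the genus one field $\bar F(B)^{p^k}$ with index $2$. The extension is
separable because $g\neq1$. Its involution $\sigma$ satisfies
$B=\{x+\sigma x\mid x\in X\}$. If $\sigma$ is defined over $K$, then
$X/\sigma\to\Sym^2X$ is a closed immersion over $K$ with image $B$.
\end{proof}

\begin{lem}\label{lem-Ogg}
Let $\sigma$ be an involution of $X^R$ with quotient of genus
$\gamma$. Assume either that $\gamma=0$ and $g\geq2$, or that
$\gamma=1$ and $g\geq6$. Then $\sigma$ is the only involution with
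quotient of genus $\gamma$, and it is central in $\Aut(X^R)$. For
every finite place $o\notin R$,
\begin{equation}\label{eq-Ogg}
\frac{(q_o-1)\Phi}{q^2-1}\leq 2(q_o^2+2\gamma q_o+1).
\end{equation}
\end{lem}
\begin{proof}
Uniqueness follows from (\ref{eq-CS}), and implies centrality. After a
finite extension of $F_o$, the involution extends to the smooth model
of $X^R$. The genus of a quotient is half the dimension of the
invariants in the first $\ell$-adic cohomology group. Hence the
reduction of $\sigma$ is an involution of $X^R_o$ with quotient of
genus $\gamma$. It is again unique, so it is defined over $\F_o$. The
quotient has at most $q_o^2+2\gamma q_o+1$ points over $\F_o^{(2)}$.
Now apply Theorem \ref{thm-genus}.
\end{proof}

\begin{lem}\label{lem-rank}
Let $w$ and $E$ be as in Theorem \ref{thm-JL}.
\begin{enumerate}
\item If $w=w_r$ and $\deg r\in\{4,5\}$, then $E(F)$ has rank $1$.
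\item If $w_r$ acts on $E$ by $-1$ and $\deg r=4$, then $E(F)$ is
finite.
\end{enumerate}
\end{lem}
\begin{proof}
The function $L(E,s)$ is a polynomial in $q^{-s}$ of degree
$\deg(r\cdot\infty)-4=\deg r-3$. The local root number is $-1$ at
$\infty$, and $-\varepsilon_x$ at $x\in R$. As $\#R$ is even, the
global root number is $-\prod_{x\in R}\varepsilon_x$. In case (1) it
equals $-1$, so the order of vanishing at $s=1$ is odd and at most
$2$. An elliptic curve of analytic rank $1$ over a global function
field, of any characteristic, has rank $1$ by \cite{Qiu}. In case (2)
the order of vanishing is even and at most $1$, and it bounds the rank
by \cite{Tate}.
\end{proof}

\vspace{0.1in}

In the next two statements $q$ is odd. An involution with quotient of
genus $\gamma$ then has $2g+2-4\gamma$ fixed points. Also, if an
elementary abelian $2$-group acts faithfully on a curve, every point
stabilizer is cyclic, and so has order at most $2$.

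\begin{prop}\label{prop-odd}
Let $q$ be odd.
\begin{enumerate}
\item If $\deg r=3$, then $X^R/w_r$ has genus $0$, and $X^R$ is
bielliptic exactly when $q=3$.
\item If $\deg r\geq4$, then $g\geq2$, and $X^R$ has an involution
with quotient of genus at most $1$ only in the following cases. In
each of them $X^R/w$ has genus $1$.
$$
\begin{array}{c|l|c|l}
q & r\ (\text{up to }\sim) & g & w\\ \hline
3 & T(T^3+T^2-T+1) & 6 & w_{r/T}\\
3 & T(T^3-T^2+T+1) & 6 & w_r\\
3 & T^5-T & 9 & w_r\\
5 & T^4-1 & 5 & w_r
\end{array}
$$
\end{enumerate}
\end{prop}
\begin{proof}
(1) As in \cite{PapHyp}, the number $\#\Fix(w_r)$ is the total number
of $\F_q$-points on an elliptic curve and its quadratic twist. It
therefore equals $2q+2=2g+2$. If $q\geq5$, then (\ref{eq-CS}) shows
that $X^R$ is not bielliptic. Let $q=3$ and $R=\{x,y\}$. Since
$w_xw_y$ acts on $J^R$ by $-1$, the genera of $X^R/w_x$ and $X^R/w_y$
add up to $3$. Each is at most $2$, so one of them is $1$.

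(2) Suppose that $g\leq1$, or that there is an involution $\sigma$
with quotient of genus at most $1$. We first show that $\#R\leq4$. An
elementary abelian $2$-group acting faithfully on a curve of genus at
most $1$ has rank at most $3$. This settles the case $g\leq1$. It also
settles the case $g\geq6$, because $\sigma$ is then central and $W$
acts on $X^R/\sigma$ with kernel of order at most $2$. For
$2\leq g\leq5$ we use that $2^{\#R-1}$ divides $2g-2$, by the
Riemann-Hurwitz formula for $W$.

If $g\leq5$, the genus formula now gives
$$
\Phi\leq4(q^2-1)+8q(q-1)\leq 2(q+1)^3.
$$
If $g\geq6$, the bound $\Phi\leq2(q+1)^3$ follows from (\ref{eq-Ogg}),
provided that some finite place of degree $1$ lies outside $R$. This
can fail only if $q=3$ and $R$ has type $(1,1,1,d)$. In that case a
place $o$ of degree $2$ gives $8(3^d-1)\leq200$, so $d=2$.

For $q\geq7$ we have $(q-1)^4>2(q+1)^3$, so there is no such $R$. For
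$q=5$ the bound is $432$, and only type $(1,1,1,1)$ satisfies it. For
$q=3$ the bound is $128$, and we are left with the types $(2,2)$,
$(1,3)$ and $(1,1,1,2)$. We examine these four cases using Theorem
\ref{thm-fixodd}.

\textit{$q=5$, type $(1,1,1,1)$.} Here $r\sim T^4-1$ and $g=5$. The
genus one curve $z^2=2(T^4-1)$ has $4$ points over $\F_5$. So
$\#\Fix(w_r)=8=2g-2$.

\textit{$q=3$, type $(1,1,1,2)$.} The three places of degree $2$ are
translates of one another, so $r\sim(T^3-T)(T^2+1)=T^5-T$. Here $g=9$.
The genus two curve $z^2=T^5-T$ has $4$ points over $\F_3$ and $6$
points over $\F_9$. The numerator of its zeta function is thus
$P(u)=1-2u^2+9u^4$. Hence $\#\Fix(w_r)=P(1)+P(-1)=16=2g-2$.

\textit{$q=3$, type $(2,2)$.} Here $g=9$ and $\Aut(X^R)=W$. For
$x\in R$ we have $\#\Fix(w_x)\leq4$. An elliptic curve over $\F_3$ has
at most $7$ points, so $\#\Fix(w_r)\leq14$. But $\sigma$ would have at
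least $16$ fixed points, so it does not exist.

\textit{$q=3$, type $(1,3)$.} Here $g=6$, and we may take $r=Tf$. For
$a\in\F_3$ let $e_a\in\{1,-1\}\subset\Z$ be the integer representing
$f(a)$. The triple $(e_0,e_1,e_{-1})$ determines $f$. Replacing $f$ by
$-f(-T)$ if necessary, we may assume $e_0=1$.

Since $-1$ is not a square in $\F_{27}$, the place $f$ is inert in
exactly one of the two fields $F(\sqrt{\pm T})$. Hence
$\#\Fix(w_T)=2$. The place $T$ splits in $F(\sqrt f)$ and is inert in
$F(\sqrt{-f})$. Counting points on $z^2=-f$ and on $z^2=-Tf$, we
obtain
\begin{equation}\label{eq-13}
\#\Fix(w_f)=2(3-e_1-e_{-1}),\qquad \#\Fix(w_r)=2(3-e_1+e_{-1}).
\end{equation}

The involution $\sigma$ is central. If it were not in $W$, then
$\langle W,\sigma\rangle\cong(\Z/2\Z)^3$ would permute $\Fix(w_T)$
with orbits of size $4$, which is impossible. So $\sigma\in W$, and it
has at least $10$ fixed points. By (\ref{eq-13}) there are two
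possibilities. Either $(e_1,e_{-1})=(-1,-1)$, so that $f=T^3+T^2-T+1$
and $\sigma=w_f$, or $(e_1,e_{-1})=(-1,1)$, so that $f=T^3-T^2+T+1$
and $\sigma=w_r$. In both cases there are exactly $10=2g-2$ fixed
points.
\end{proof}

\begin{rem}
For $f=T^3-T+1$, formula (\ref{eq-13}) gives $\#\Fix(w_r)=6$. The
arXiv version of \cite{PapHyp} gives $8$, which is not possible for an
involution in genus $6$. The list of hyperelliptic curves in that
paper is unaffected, as Proposition \ref{prop-odd} and (\ref{eq-CS})
confirm.
\end{rem}

\begin{lem}\label{lem-ptodd}
Let $q$ be odd. Suppose that $\deg r=3$, or that $r$ occurs in the
table of Proposition \ref{prop-odd}. Then $X^R/w_r$ has an
$F$-rational point.
\end{lem}
\begin{proof}
We first find an imaginary quadratic field $K$, with $\cO_K$
principal, in which no place of $R$ splits.

If all places in $R$ have odd degree, take $K=\F_{q^2}(T)$. If $q=3$
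and $r=T^5-T$, take $K=F(\sqrt{T^3-T-1})$. The corresponding elliptic
curve has a single $\F_3$-point, so $\cO_K$ is principal and the
finite places of degree $1$ are inert. Modulo $T^2+1$ the polynomial
$T^3-T-1$ is congruent to $T-1$, whose norm to $\F_3$ is $-1$. So this
place is inert too.

Finally, let $r=(T-b)y$ with $\deg y=2$. The values of the quadratic
character of $\F_q$ on the elements $y(a)$, $a\in\F_q$, add up to
$-1$. So some $y(a)$ is a non-square. Then $y$ is inert in
$K=F(\sqrt{c(T-a)})$ for every $c\in\F_q^\times$. If $a=b$, the place
$T-b$ ramifies. Otherwise we choose $c$ so that $c(b-a)$ is a
non-square.

By Eichler's theory \cite[II.3, III.5]{Vig}, there is an embedding
$\varphi:\cO_K\to\La$. For each $x\in R$ which is inert in $K$, it
induces one of the two $\F_x$-isomorphisms from $\cO_K/x\cO_K$ to the
residue field of $\La$ at $x$. Because $\cO_K$ is principal, these
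isomorphisms determine the $\G$-conjugacy class of $\varphi$. Let
$\tau$ be the non-trivial automorphism of $K/F$, and let $\mu\in\La$
induce $w_r$. Each of the embeddings $\varphi\circ\tau$ and
$\mu\varphi\mu^{-1}$ induces the other isomorphism at every such $x$.
Hence they are $\G$-conjugate.

Attach to $\varphi$ the point $z\in\Omega$ given by the line in
$\C_\infty^2$ on which $\varphi(\cO_K)$ acts through the inclusion
$K\subset\C_\infty$. The points attached to $\varphi\circ\tau$ and to
$\mu\varphi\mu^{-1}$ are, respectively, the conjugate of $z$ over
$\Fi$ and $\mu z$. The image $Q$ of $z$ on $X^R$ is $K$-rational by
Theorem \ref{thm-CM}. Since the uniformization is defined over $\Fi$,
we get $\tau(Q)=w_r(Q)$. Thus the image of $Q$ on $X^R/w_r$ is
$F$-rational.
\end{proof}

\vspace{0.1in}

We now turn to even $q$.

\begin{notn}
Let $f\neq1$ be a monic divisor of $r$. Write $f=a^2+Tb_f^2$ with
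$a,b_f\in A$. Then $b_f^2=df/dT$. In particular $b_f\neq0$ and
$\deg b_f\leq(\deg f-1)/2$. Put
$$
s(f)=\sum_{c}|c|,
$$
where $c$ runs over the monic divisors of $b_f$ which are prime to
$r$. The integer $s(f)$ is odd, and $s(f)\leq(q+1)^{\deg b_f}$.
\end{notn}

\begin{prop}\label{prop-fixeven}
Let $q$ be even.
\begin{enumerate}
\item For $f\neq1$ we have $\#\Fix(w_f)=s(f)=g+1-2g(X^R/w_f)$. In
particular, $g$ is even.
\item There is a geometric point $Q_0$ of $X^R$ fixed by all of $W$.
\item If $g\geq6$ and $\sigma$ is an involution with quotient of genus
$1$, then $\#R=2$ and $\sigma\in W$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A fixed point of $w_f$ is the image of some $z\in\Omega$ fixed by
an element $\mu\in\La$ with $\Nr(\mu)\in\F_q^\times f$. Every constant
is a square, so we may assume $\Nr(\mu)=f$. As $z\notin\Fi$, the
characteristic polynomial of $\mu$ is irreducible over $\Fi$. So
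$L=F(\mu)$ is imaginary, and the unit $\mu^2/f$ of $L\cap\La$ lies in
the constant field of $L$. That field is $\F_q$. Otherwise, for
$x\mid f$, the algebra $L\otimes F_x$ would be an unramified field and
$\ord_x\Nr(\mu)$ would be even. Taking norms, we conclude that
$\mu^2=f$.

Conversely, let $\mu\in\La$ satisfy $\mu^2=f$. It is not a scalar, and
its only eigenvalue is $\sqrt f\notin\Fi$. So it has exactly one fixed
point $z$, and $z\in\Omega$. The stabilizer of $z$ in $D^\times$ is
$F(\mu)^\times$, which contains no other square root of $f$. Therefore
$\Fix(w_f)$ is in bijection with the set of $\G$-conjugacy classes of
square roots of $f$ in $\La$.

Put $L=F(\sqrt T)$ and $A'=\F_q[\sqrt T]$. For monic $c\in A$ put
$\cO_c=A+cA'$. Then $A[\sqrt f]=A+b_fA'$, and the orders containing it
are the $\cO_c$ with $c\mid b_f$. So it is enough to count the
$\G$-conjugacy classes of embeddings $\varphi:L\to D$ with
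$\varphi^{-1}(\La)=\cO_c$. We show that there are $|c|$ of them if $c$
is prime to $r$, and none otherwise. This is Eichler's formula; since
$L/F$ is inseparable, we go through the argument.

For every place $v$, the algebra $L_v=L\otimes F_v$ is a ramified
quadratic field extension of $F_v$. Hence $L$ splits $D$, and we may
fix an inclusion $L\subset D$. For finite $v$ let
$$
S_v=\{\alpha\in D_v^\times\mid
L_v\cap\alpha\La_v\alpha^{-1}=\cO_{c,v}\}/\La_v^\times .
$$
By strong approximation and $\Pic(A)=1$, we have
$D^\times/\G=\widehat D^\times/\widehat\La^\times$. Together with the
Skolem-Noether theorem, this identifies the classes to be counted with
the $L^\times$-orbits on the restricted product of the $S_v$.

If $v\notin R$, then $S_v$ is the set of lattices in $L_v$ with
multiplier ring $\cO_{c,v}$. They are all principal, because a
quadratic order is Gorenstein. If $v\in R$, then $\La_v$ is the
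valuation ring of $D_v$. Thus $S_v$ is empty when $v\mid c$, and
equals $D_v^\times/\La_v^\times\cong\Z$ otherwise. A uniformizer of
$L_v$ generates this last group. So whenever $S_v$ is non-empty,
$L_v^\times$ acts transitively on it with stabilizer
$\cO_{c,v}^\times$. For $c$ prime to $r$ the number of classes is
therefore
$$
\#\Pic(\cO_c)=\frac{\#(A'/cA')^\times}{\#(A/cA)^\times}=|c|.
$$

This proves $\#\Fix(w_f)=s(f)$. The curves $X^R$ and $X^R/w_f$ are
ordinary. Hence the Deuring-Shafarevich formula \cite{Sub} reads
$g-1=2(g(X^R/w_f)-1)+s(f)$.

(2) The case $c=1$ gives an embedding $\varphi_0:A'\to\La$. Let $z_0$
be the fixed point of $\varphi_0(L^\times)$. Since $\sqrt f\in A'$ for
all $f$, the image $Q_0$ of $z_0$ is fixed by every $w_f$.

(3) By Lemma \ref{lem-Ogg}, $\sigma$ is central. So $W$ acts on
$X^R/\sigma$ with kernel $W\cap\langle\sigma\rangle$, and it fixes the
image of $Q_0$. Take that point as the origin. The only automorphism
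of order $2$ of an elliptic curve is $-1$, so the image of $W$ has
order at most $2$. Since $\#W\geq4$, we get $\#W=4$ and $\sigma\in W$.
\end{proof}

\begin{lem}\label{lem-pteven}
Let $q$ be even, and suppose that $R$ contains a place $x$ of degree
at most $2$. Then $X^R/w_f$ has an $F$-rational point for every
$f\neq1$.
\end{lem}
\begin{proof}
The polynomial $b_x$ is constant, so $Q_0$ is the only fixed point of
$w_x$. Hence $Q_0$, and with it its image $Q$ on $X^R/w_f$, is defined
over a purely inseparable extension of $F$.

In a suitable coordinate over $\Fi$, the element
$\mu=\varphi_0(\sqrt f)$ acts by $z\mapsto f/z$, and $z_0=\sqrt f$.
The function $z+f/z$ identifies $\Omega/\mu$ with an open subspace of
$\P^1_{\Fi}$, and it sends $z_0$ to the rational point $0$. The map
$\Omega\to X^R/w_f$ factors through $\Omega/\mu$ over $\Fi$. So $Q$ is
$\Fi$-rational. As $\Fi/F$ is separable, $Q$ is $F$-rational.
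\end{proof}

\begin{prop}\label{prop-even}
Let $q$ be even.
\begin{enumerate}
\item If $\deg r=3$, then $X^R/w_r$ has genus $0$, and $X^R$ is
bielliptic exactly when $q=2$.
\item If $\deg r\geq4$, then $X^R$ has an involution with quotient of
genus at most $1$ exactly in the following cases. Here $\gamma$ is the
genus of $X^R/w_f$.
$$
\begin{array}{c|l|c|c|l|c|c}
q & r\ (\text{up to }\sim) & g & f & b_f & s(f) & \gamma\\ \hline
4 & T^4+T & 0 & r & 1 & 1 & 0\\
2 & T(T^3+T+1) & 2 & r/T & T+1 & 3 & 0\\
2 & T(T^3+T^2+1) & 2 & r & T+1 & 3 & 0\\
2 & T(T^4+T+1) & 6 & r & (T+1)^2 & 7 & 0\\
2 & T(T^4+T^3+1) & 6 & r & (T+1)^2 & 7 & 0\\
2 & T(T^4+T^3+T^2+T+1) & 6 & r & T^2+T+1 & 5 & 1\\
2 & (T^2+T+1)(T^3+T+1) & 8 & r & T^2 & 7 & 1\\
2 & (T^4+T)(T^3+T+1) & 8 & r & T^3+T^2+1 & 9 & 0
\end{array}
$$
The bielliptic curves among these are the two of genus $2$ and the two
with $\gamma=1$.
\end{enumerate}
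\end{prop}
\begin{proof}
(1) We may take $r=T(T^2+\alpha T+\beta)$, with $\beta\neq0$. Then
$b_r=T+\sqrt\beta$ is prime to $r$, so $s(r)=q+1=g+1$. If $q\geq4$,
the curve is not bielliptic by (\ref{eq-CS}). If $q=2$, then
$s(T)=1=g-1$, so $X^R/w_T$ has genus $1$.

(2) The entries of the table follow from Theorem \ref{thm-genus} and
Proposition \ref{prop-fixeven}. Its rows with $q=2$ represent all $r$
of degree $4$ or $5$, and all $R$ of type $(1,1,2,3)$. In the two
cases of genus $2$ we have $s(T)=1$, so $X^R/w_T$ has genus $1$. The
hyperelliptic curves of genus $6$ and $8$ are not bielliptic.

It remains to show that the table is complete. Suppose that $X^R$ has
an involution with quotient of genus at most $1$. Then (\ref{eq-Ogg})
holds with $\gamma=1$ for every finite $o\notin R$. For $g\geq6$ this
follows from Lemma \ref{lem-Ogg}. Otherwise $g\leq4$, as $g$ is even.
If $q_o\geq4$, the Weil bound gives
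$\#X^R_o(\F_o^{(2)})\leq q_o^2+8q_o+1\leq2(q_o+1)^2$. If $q_o=2$, then
$X^R_o$ has a map of degree at most $3$ to $\P^1$ over $\F_4$, and so
at most $15$ points over $\F_4$. (For a non-hyperelliptic curve of
genus $4$, use a ruling of the quadric containing the canonical
model.)

Let $m$ be the least degree of a finite place outside $R$. We have
shown that
\begin{equation}\label{eq-m}
\Phi\leq 2(q^2-1)\frac{(q^m+1)^2}{q^m-1}.
\end{equation}

Suppose $m\geq3$. Then the right side of (\ref{eq-m}) is less than
$2(q^2-1)(q^m+4)$. If $q\geq4$, there are at least six places of
degree $m-1$, so $\Phi\geq(q^{m-1}-1)^6$. If $q=2$ and $m\geq4$, there
are at least two, so $\Phi\geq3(2^{m-1}-1)^2$. Both lower bounds are
too large. Thus $q=2$, $m=3$ and $\Phi\leq69$, and the type is
$(1,1,2,3)$ or $(1,1,2,4)$.

Suppose $m=2$. Then $R$ contains all $q$ finite places of degree $1$,
and $\Phi\leq2(q^2+1)^2$. This is impossible for $q\geq8$. It leaves
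type $(1,1,1,1)$ for $q=4$, and type $(1,1,3,3)$ for $q=2$.

Suppose $m=1$. Then $\Phi\leq2(q+1)^3$, which is less than $(q-1)^4$
for $q\geq8$. For $q=4$ the type is $(1,3)$ or $(2,2)$. For $q=2$ we
get $\#R=2$ and $\deg r\leq6$.

The surviving cases which are not in the table are the following.
$$
\begin{array}{c|cc|ccccc}
q & 4&4&2&2&2&2&2\\
\text{type}&(1,3)&(2,2)&(1,5)&(2,4)&(3,3)&(1,1,3,3)&(1,1,2,4)\\ \hline
\Phi&189&225&31&45&49&49&45\\
g&12&16&10&16&16&12&16
\end{array}
$$

None of them is bielliptic. Indeed, by Proposition \ref{prop-fixeven}
we would need $\#R=2$ and $s(f)=g-1$ for some $f\mid r$. For $q=4$ we
have $s(f)\leq5$. For $q=2$ and $\deg r=6$ we have $s(f)\leq9$, with
equality only if $b_f=T(T+1)$ is prime to $r$. This cannot happen for
type $(1,5)$, and for the other two types $g-1=15$.

None of them is hyperelliptic. With $\gamma=0$ and $\deg o=1$,
inequality (\ref{eq-Ogg}) reads $\Phi\leq170$ for $q=4$, and
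$\Phi\leq30$ for $q=2$. With $\gamma=0$, $q=2$ and $\deg o=2$, it
reads $\Phi\leq34$. This excludes all types except $(1,1,2,4)$. For
that type we may take $r=(T^4+T)y$, with $y=T^4+T+1$ or
$y=T^4+T^3+1$. In the first case $f=r/T=T^7+T^3+T+1$ has
$b_f=T^3+T+1$. In the second case $f=r=T^8+T^7+T^5+T$ has
$b_f=T^3+T^2+1$. Either way $s(f)=9$, so $X^R/w_f$ has genus $4$. If
$X^R$ were hyperelliptic, (\ref{eq-CS}) would give $16\leq9$.
\end{proof}

\vspace{0.1in}

\noindent\textit{Proof of Theorem \ref{thm-main}.} Part (1) is the
combination of Propositions \ref{prop-odd} and \ref{prop-even}.

Next we show that the curves listed in (2) have infinitely many
quadratic points. It is enough to find an $F$-morphism of degree $2$
to a curve with infinitely many $F$-points. If $g=0$, then $X^R$ is a
conic, and so is a double cover of $\P^1_F$. In each of the other
cases, the two propositions give $w\in W$ with $X^R/w$ of genus at
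most $1$. We have $w=w_r$ whenever $q$ is odd or this genus is $1$. By
Lemmas \ref{lem-ptodd} and \ref{lem-pteven}, $X^R/w$ has an $F$-point.
If its genus is $0$, it is $\P^1_F$. If its genus is $1$, then
$\deg r$ is $4$ or $5$, and it is an elliptic curve of rank $1$ by
Lemma \ref{lem-rank}.

Conversely, suppose that $X^R$ has infinitely many quadratic points
over a finite extension of $F$. Then it has an involution with
quotient of genus at most $1$. For $g\leq1$ any non-trivial element of
$W$ will do, and for $g\geq2$ we apply Proposition \ref{prop-HS}. By
Propositions \ref{prop-odd} and \ref{prop-even}, either $X^R$ is
listed in (2), or $q=3$ and $r\sim Tf$ with $f=T^3+T^2-T+1$.

Consider this last curve. It is bielliptic of genus $6$, so it is not
hyperelliptic, and $w_f$ is its only involution with quotient of genus
$1$. Let $E$ be the Jacobian of $X^R/w_f$. On $X^R/w_f$ the
involutions $w_r$ and $w_T$ coincide, and they have a fixed point.
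Hence $w_r$ acts on $E$ by $-1$, and $E(F)$ is finite by Lemma
\ref{lem-rank}. By Proposition \ref{prop-HS}, $X^R$ has only finitely
many quadratic points over $F$. This completes the proof of (2).

Finally, $E$ has points of infinite order over $\bar F$. So $X^R/w_f$
has infinitely many points over some finite extension of $F$. This
proves (3). \hfill$\square$

\vspace{0.1in}

\begin{rem}
It follows from Papikian's description of the local points at the
places in $R$ \cite{PapLoc} that $X^R$ has no closed points of odd
degree. Thus part (2) of Theorem \ref{thm-main} is also the list of
the curves $X^R$ with infinitely many points of degree at most $3$
over $F$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AH} D.~Abramovich and J.~Harris, \emph{Abelian varieties and
curves in $W_d(C)$}, Compositio Math. \textbf{78} (1991), 227--238.

\bibitem{Bars} F.~Bars, \emph{Bielliptic modular curves}, J. Number
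Theory \textbf{76} (1999), 154--165.

\bibitem{BS} A.~Blum and U.~Stuhler, \emph{Drinfeld modules and
elliptic sheaves}, in: Vector bundles on curves -- new directions,
Lecture Notes in Math. 1649, Springer, 1997.

\bibitem{Gek} E.-U.~Gekeler, \emph{\"Uber Drinfeld'sche Modulkurven
vom Hecke-Typ}, Compositio Math. \textbf{57} (1986), 219--236.

\bibitem{HS} J.~Harris and J.~Silverman, \emph{Bielliptic curves and
symmetric products}, Proc. Amer. Math. Soc. \textbf{112} (1991),
347--356.

\bibitem{Hr} E.~Hrushovski, \emph{The Mordell-Lang conjecture for
function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.

\bibitem{KV} B.~Kadets and I.~Vogt, \emph{Subspace configurations and
low degree points on curves}, arXiv:2208.01067.

\bibitem{LRS} G.~Laumon, M.~Rapoport and U.~Stuhler,
\emph{$\cD$-elliptic sheaves and the Langlands correspondence},
Invent. Math. \textbf{113} (1993), 217--338.

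\bibitem{Ogg} A.~Ogg, \emph{Hyperelliptic modular curves}, Bull. Soc.
Math. France \textbf{102} (1974), 449--462.

\bibitem{PapGenus} M.~Papikian, \emph{Genus formula for modular curves
of $\cD$-elliptic sheaves}, Arch. Math. \textbf{92} (2009), 237--250.

\bibitem{PapHyp} M.~Papikian, \emph{On hyperelliptic modular curves
over function fields}, Arch. Math. \textbf{92} (2009), 291--302.

\bibitem{PapJL} M.~Papikian, \emph{On Jacquet-Langlands isogeny over
function fields}, J. Number Theory \textbf{131} (2011), 1149--1175.

\bibitem{PapLoc} M.~Papikian, \emph{Local diophantine properties of
modular curves of $\cD$-elliptic sheaves}, J. Reine Angew. Math.
\textbf{664} (2012), 115--140.

\bibitem{PapOdd} M.~Papikian, \emph{$\cD$-elliptic sheaves and odd
Jacobians}, J. Number Theory \textbf{133} (2013), 1012--1026.

\bibitem{PapDS} M.~Papikian, \emph{Drinfeld-Stuhler modules}, Res.
Math. Sci. \textbf{5} (2018); arXiv:1701.00738.

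\bibitem{Qiu} C.~Qiu, \emph{The Gross-Zagier-Zhang formula over
function fields}, Math. Ann. \textbf{384} (2022); arXiv:1903.02092.

\bibitem{Rotger} V.~Rotger, \emph{On the group of automorphisms of
Shimura curves and applications}, Compositio Math. \textbf{132}
(2002), 229--241.

\bibitem{Sch1} A.~Schweizer, \emph{Hyperelliptic Drinfeld modular
curves}, in: Drinfeld modules, modular schemes and applications, World
Scientific, 1997.

\bibitem{Sch2} A.~Schweizer, \emph{Involutory elliptic curves over
$\F_q(T)$}, J. Th\'eor. Nombres Bordeaux \textbf{10} (1998), 107--123.

\bibitem{Sch3} A.~Schweizer, \emph{On the uniform boundedness
conjecture for Drinfeld modules}, Math. Z. \textbf{244} (2003),
601--614.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic function fields and
codes}, 2nd ed., Springer, 2009.

\bibitem{Sub} D.~Subrao, \emph{The $p$-rank of Artin-Schreier curves},
Manuscripta Math. \textbf{16} (1975), 169--193.

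\bibitem{Tate} J.~Tate, \emph{On the conjectures of Birch and
Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki,
Exp.~306, 1966.

\bibitem{Vig} M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de
quaternions}, Lecture Notes in Math. 800, Springer, 1980.

\end{thebibliography}

\end{document}
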